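\documentclass[preprint,letterpaper]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{The asymptotic quasi-normal mode spectrum of Schwarzschild-de Sitter
black holes from an exact monodromy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive an exact monodromy condition for the quasi-normal modes of
Schwarzschild-de Sitter black holes and solve it at high damping. For
$9\Lambda M^2<1/2$ the gravitational overtones are given by a convergent
quasi-periodic series, with an error $O(1/n)$ that is uniform as
$\Lambda\to0$. For almost every larger mass, a positive fraction of them lies
on the imaginary axis. For almost every mass their mean real part is $T\ln3$.
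The electromagnetic overtones are purely imaginary except where two towers
nearly coincide. Such exceptions never stop, and for almost every mass their
number up to overtone $N$ grows as $N^{1/4}$. We compare the results with the
data of Konoplya and Zhidenko.
\end{abstract}

\maketitle

A perturbed black hole relaxes through a discrete set of damped vibrations,
its quasi-normal modes (QNMs), whose complex frequencies do not depend on how
it was excited (see \cite{review} for a review).

Much of the interest in the strongly damped modes goes back to Hod \cite{hod}.
In Nollert's data for the Schwarzschild black hole \cite{nollert} he recognized
the limit $\re\omega\to T\ln3$, where $T$ is the Hawking temperature, and he
related it to the quantization of the horizon area. The limit was derived by
Motl \cite{motl} and, with the monodromy technique, by Motl and Neitzke
\cite{mn}. Its first correction was found in \cite{mvdb,ms}, and the
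electromagnetic counterpart in \cite{co}. Castello-Branco and Abdalla
\cite{cba} applied the technique to small Schwarzschild-de Sitter (SdS) black
holes. They obtained equally spaced frequencies with a constant real part, and
pointed out that this misses the oscillations seen numerically by Konoplya and
Zhidenko \cite{kz} (see also \cite{yf}). Cardoso, Nat\'ario and Schiappa
\cite{cns} corrected the contour. In terms of the surface gravities
$\kappa_e,\kappa_c>0$ of the two horizons, they found
\be
\cosh\Big(\frac{\pi\omega}{\kappa_c}+\frac{\pi\omega}{\kappa_e}\Big)
+3\cosh\Big(\frac{\pi\omega}{\kappa_c}-\frac{\pi\omega}{\kappa_e}\Big)=0
\label{cns}
\ee
for gravitational perturbations, and two towers $\omega=in\kappa_e$,
$\omega=im\kappa_c$ for electromagnetic ones. Their condition was extended to
higher dimensions in \cite{ns} and corrected to first order in \cite{ss}.
Skakala and Visser \cite{sv} related the periodicity of its roots to the
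rationality of $\kappa_e/\kappa_c$. These conditions come from formal matching,
and for a general mass they leave the gravitational overtones implicit. In
other directions, exact conditions have been obtained from Heun connection
formulas \cite{aminov,furugori}, and low-lying purely imaginary modes have been
studied in \cite{jansen,hx,kz2}.

Here we replace the matching by an exact identity, Eq.~(\ref{exact}), whose
coefficients we estimate uniformly in the mass. We then solve it. The result
for small black holes is Eq.~(\ref{small}), which takes the place of the formula
of \cite{cba}. We also find the mass at which this regime ends, the sense in
which $\ln3$ survives, and which electromagnetic overtones oscillate, a
question that the leading-order condition cannot decide.

The SdS metric is $ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2$, with
$f=1-2M/r-r^2/a^2$, $a^2=3/\Lambda$ and $0<M<M_N=a/3\sqrt3$. We choose units in
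which $2M=1$, so that the only parameter is $(M/M_N)^2=9\Lambda M^2$. With
$u=1/r$, the tortoise coordinate obeys
\be
dx=\frac{dr}{f}=\frac{du}{P(u)}\,,\qquad P(u)=u^3-u^2+a^{-2}\,.
\ee
The roots of $P$ satisfy $-1<u_0<0<u_c<u_e<1$. They correspond to the negative
zero of $f$, the cosmological horizon and the event horizon.

The surface gravities $\kappa_i=|P'(u_i)|/2$ satisfy
$1/\kappa_c=1/\kappa_e+1/\kappa_0$, and $T=\kappa_e/2\pi$. The trigonometric
solution of the cubic gives
\be
\gamma\equiv\frac{\kappa_e}{\kappa_0}=\frac{\kappa_e}{\kappa_c}-1
=\frac{\sqrt3\cot\vartheta-1}{2}\,,\qquad
\kappa_e=\frac12-\frac23\sin^2\vartheta\,,\qquad
\sin\frac{3\vartheta}{2}=\frac{M}{M_N}\,,
\label{gamma}
\ee
with $0<\vartheta<\pi/3$. Thus $\gamma$ decreases from $\infty$ to $0$ as
$M/M_N$ grows, and $\gamma=1$ at $M=M_N/\sqrt2$.

We consider electromagnetic ($j=1$) and axial gravitational ($j=2$)
perturbations with a fixed multipole index $\ell\ge j$, and put
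$L=\ell(\ell+1)$. The time dependence is $e^{i\omega t}$. We write $\omega=is$,
so that purely imaginary modes have real $s$. The radial equation is
\cite{cba,cns}
\be
\frac{d^2\psi}{dx^2}=(s^2+V)\psi\,,\qquad V=-P(u)\,[L-(j^2-1)u]\,.
\label{wave}
\ee
We use the notation $\theta_i=\pi s/\kappa_i$, so that
$\theta_c=\theta_e+\theta_0$, and $F^*(s)=\overline{F(\bar s)}$. Constants $C$
and error terms may depend on $\ell$. The Wronskian
$W(\psi_1,\psi_2)=\psi_1\partial_x\psi_2-\psi_2\partial_x\psi_1$ of solutions
obeys
\be
W(\psi_1,\psi_2)W(\psi_3,\psi_4)=W(\psi_1,\psi_3)W(\psi_2,\psi_4)
-W(\psi_1,\psi_4)W(\psi_2,\psi_3)\,.
\label{plucker}
\ee

Let $\psi_e\sim e^{sx}$ and $\psi_c\sim e^{-sx}$ be the Frobenius solutions
with exponent $s/2\kappa_i$ at $u_e$ and $u_c$, and let a tilde denote
$s\to-s$. The QNM boundary conditions select $\tilde\psi_e$ and $\tilde\psi_c$.
These have at most simple poles in $s$, at the positive multiples of $\kappa_e$
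and $\kappa_c$, so
\be
\cW(s)=\frac{W(\tilde\psi_e,\tilde\psi_c)}
{\Gamma(1-s/\kappa_e)\,\Gamma(1-s/\kappa_c)}
\ee
is entire. The QNMs are its zeros, counted with multiplicity. They are
symmetric under $\omega\to-\bar\omega$. Since $V>0$ between the horizons, there
is none with $\re s<0$, and flux conservation excludes real $\omega\neq0$.

We shall compute the trace of the monodromy around both horizons in two ways.
The relation between such traces and scattering data is known \cite{castro},
and related identities were recently applied to the high overtones of other
black holes \cite{jr,hatsuda}. We regard all solutions as functions on the
upper half of the $u$-plane, and call $\cM_i$ the counterclockwise continuation
around $u_i$. It preserves $W$ and has eigenvalues $e^{\pm i\theta_i}$.

We start at the horizons. For generic $s$ and $i=e,c$,
\[
\cM_i=e^{i\theta_i}-2i\sin\theta_i\,\Pi_i\,,\qquad
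\Pi_i\psi=\frac{W(\psi_i,\psi)}{W(\psi_i,\tilde\psi_i)}\,\tilde\psi_i\,.
\]
Hence $2\cos(\theta_c+\theta_e)-\tr\cM_e\cM_c
=4\sin\theta_e\sin\theta_c\,(\tr\Pi_e\Pi_c-1)$. Because
$W(\psi_c,\tilde\psi_c)=-W(\psi_e,\tilde\psi_e)=2s$, Eq.~(\ref{plucker}) gives
$\tr\Pi_e\Pi_c-1=W(\psi_e,\psi_c)W(\tilde\psi_e,\tilde\psi_c)/4s^2$. With the
reflection formula for $\Gamma$ we get
\be
2\cos(\theta_c+\theta_e)-\tr\cM_e\cM_c
=\frac{\pi^2}{\kappa_e\kappa_c}\,\cW(s)\,\cW(-s)\,,
\label{horizons}
\ee
which extends to all $s$ by continuity. For $\re s>0$ the factor $\cW(-s)$ does
not vanish, so the zeros of the left side are exactly the QNMs.

The second computation uses the other two singular points, $r=0$ and $u_0$.
Multiplied by $r/P$, Eq.~(\ref{wave}) reads $\mathcal L\psi=0$, where
\[
\mathcal L\,r^k=[(k-1)^2-j^2]\,r^k+[L-k(k-1)]\,r^{k+1}
+a^{-2}k(k+1)\,r^{k+3}-s^2r^{k+4}\,[1+O(r)]\,.
\]
There is a single-valued solution $\phi=r^{j+1}[1+O(r)]$, and
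$\mathcal L(\phi\ln r)=2j\,r^{j+1}+\dots$ A second solution $\phi_2$ is
$\lambda\phi\ln r$ plus a Laurent series. The series begins with $1+Lr$ for
$j=1$, and with
$r^{-1}+\frac13(L-2)+\frac1{12}L(L-2)r+\frac1{36}L^2(L-2)r^2$ for $j=2$. The
terms of order $r^{j+1}$ then fix
\be
\lambda=-\frac{L^2}{2}\quad(j=1)\,,\qquad
\lambda=\frac{s^2-s_a^2}{4}\quad(j=2)\,,\qquad s_a=\frac{L(L-2)}{6}\,,
\ee
the same values as for $\Lambda=0$ \cite{co}. We have $W(\phi,\phi_2)=2j$, and
a large counterclockwise circle in $u$ changes $\ln r$ by $-2\pi i$. Its
monodromy is therefore
$\cM_e\cM_c\cM_0\,\psi=\psi-(\pi i\lambda/j)\,W(\phi,\psi)\,\phi$. Multiplying
by $\cM_0^{-1}$ and taking the trace,
\be
\tr\cM_e\cM_c=2\cos\theta_0-\frac{\pi i\lambda}{j}\,W(\cM_0\phi,\phi)\,.
\label{origin}
\ee

To evaluate the last Wronskian we use the branch $z=-\int_u^\infty du'/P(u')$
of the tortoise coordinate, which vanishes at $r=0$. This is a
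Schwarz-Christoffel map. It sends the upper half plane conformally onto the
strip $-\pi/2\kappa_0<\im z<\pi/2\kappa_e$, slit along $(-\infty,0]$. We need
three paths, each with a real parameter $y$:
\[
\begin{array}{lll}
\cC_0:\ & z=-y\,,\ \ y>0\,, & \hbox{the half line }u<u_0\,;\\
\cC_c:\ & z=y\,,\ \ y>0\,, & \hbox{a curve from }u=i\infty\hbox{ to }u_c\,;\\
\cC_1:\ & z=y-i\pi/2\kappa_0\,,\quad & \hbox{the interval }u_0<u<u_c\,.
\end{array}
\]
Let $\xi_0\sim e^{sz}$ and $\xi_c\sim e^{-sz}$ be the Frobenius solutions that
decay at $u_0$ and $u_c$, and take $s>0$ for the moment. Both $\phi$ and $\xi_0$
are real on $\cC_0$. Hence $W(\phi,\xi_0)$ is real and, by Schwarz reflection,
$\cM_0\phi=\bar\phi$ on $\cC_1$. On $\cC_1$ the solutions
$e^{i\theta_0/2}\xi_0$ and $e^{-i\theta_0/2}\xi_c$ are real. Applying
(\ref{plucker}) to $\bar\phi$, $\phi$ and these two gives
\be
W(\cM_0\phi,\phi)=\frac{W(\phi,\xi_0)}{W(\xi_0,\xi_c)}
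\Big[e^{-i\theta_0}W(\phi,\xi_c)-e^{i\theta_0}\,\overline{W(\phi,\xi_c)}\Big]\,.
\label{three}
\ee
Each Wronskian on the right involves only solutions that decay at the ends of
one path. It can thus be estimated by a convergent iteration, and no Stokes
phenomenon has to be followed.

For this we need the potential on the paths. Define $\rho=r+r^2/3+\dots$ by
$\rho^2=-2z$. Since all $|u_i|<1$, $\rho$ is a holomorphic coordinate in a disc
around $r=0$ that does not depend on the mass. In that disc
\be
V=\frac{j^2-1}{\rho^4}-\frac{L-(j^2-1)/3}{\rho^3}+\frac{V_2}{\rho^2}
+O(\rho^{-1})\,,
\label{near0}
\ee
with $V_2$ and the remainder bounded uniformly in the mass. On the two half
lines $\rho=\sigma\sqrt{2y}$, with $\sigma=-1$ on $\cC_0$ and $\sigma=-i$ on
$\cC_c$.

Outside the disc, $u$ is bounded and $|V\,dz|\le C|du|$. The parts of the paths
that lie there have uniformly bounded length. This is clear for $\cC_0$ and
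$\cC_1$. The path $\cC_c$ is the level set $\im z=0$, and along a horizontal or
vertical line the derivative of $\im z$ is $\im(1/P)$ or $\re(1/P)$. On all but
finitely many lines it has at most three zeros. By Rolle's theorem $\cC_c$ meets
each such line at most four times, which bounds the total variation of $\re u$
and $\im u$. So $\int|V\,dz|\le C$ outside the disc, for all masses.

Now let $\re s>0$ and $\nu=j/2$. On either half line put $U=V-(j^2-1)/4y^2$,
$p=\sqrt y\,I_\nu(sy)$ and $q=\sqrt y\,K_\nu(sy)$. Then $\phi$ is a multiple of
the solution $\varphi$ of
\[
\varphi(y)=p(y)+\int_0^y[p(y)q(t)-q(y)p(t)]\,U(t)\varphi(t)\,dt\,,
\]
and we define the Jost function
$F=\lim_{y\to\infty}(q\varphi'-q'\varphi)=1+\int_0^\infty qU\varphi\,dy$. We
denote it by $F_0$ on $\cC_0$ and by $F_c$ on $\cC_c$. Comparing
$\phi\simeq\sigma^{j+1}(2y)^{\nu+1/2}$ with $p$ at small $y$, and using
$q\simeq\sqrt{\pi/2s}\,e^{-sy}$ at large $y$, we find
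\be
W(\phi,\xi_0)=(-1)^{j+1}wF_0\,,\quad W(\phi,\xi_c)=-(-i)^{j+1}wF_c\,,\quad
W(\xi_0,\xi_c)=-2sF_1\,.
\label{jost}
\ee
Here $w=2^{j+1}\pi^{-1/2}\Gamma(\nu+1)\,s^{1/2-\nu}$, and the last equation
defines $F_1$. All three functions are holomorphic for $\re s>0$.

With $\hat y=\min(1,|s|y)$, the Bessel functions obey
\[
|p|\le C|s|^{-1/2}\,\hat y^{1/2+\nu}e^{y\re s}\,,\qquad
|q|\le C|s|^{-1/2}\,\hat y^{1/2-\nu}e^{-y\re s}\,.
\]
If $\varphi$ is measured against the bound for $p$, each iteration of the
integral equation gains a factor $C|s|^{-1}\int\hat y\,|U|\,dy=O(|s|^{-1/2})$.
Therefore $F=1+\int pq\,U\,dy+O(|s|^{-1})$. In the same way, on $\cC_1$ the
function $e^{-sz}\xi_0$ solves a Volterra equation with kernel
$(1-e^{-2s(y-t)})V(t)/2s$, and so $F_1=1+O(|s|^{-1})$.

The term $V_2/\rho^2$ in (\ref{near0}) has opposite signs on $\cC_0$ and
$\cC_c$. The sum of the two functions $U$ is thus
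$(1+i)(L+1-j)(2y)^{-3/2}$ plus a function whose $L^1$ norm is uniformly bounded.
The latter contributes $O(|s|^{-1})$, since $|pq|\le C/|s|$. The former is
integrated with \cite{pbm}
\[
\int_0^\infty t^{-1/2}I_\nu(t)K_\nu(t)\,dt
=\frac{\Gamma(1/4)^2\,\Gamma(\nu+1/4)}{4\sqrt\pi\,\Gamma(\nu+3/4)}\,.
\]

We now insert (\ref{three}) and (\ref{jost}) in (\ref{origin}), continue
analytically from real $s$, and compare with (\ref{horizons}). We conclude that
{\it the QNMs with $\re s>0$ are, with multiplicity, the roots of
\be
2\cos(\theta_c+\theta_e)=(1-Q)\,e^{-i\theta_0}+(1-Q^*)\,e^{i\theta_0}\,,
\label{exact}
\ee
where
\be
Q=\frac{i\pi L^2}{s}\,\frac{F_0F_c}{F_1}\quad(j=1)\,,\qquad
Q=4\Big(1-\frac{s_a^2}{s^2}\Big)\frac{F_0F_c}{F_1}\quad(j=2)\,.
\label{Q}
\ee
As $|s|\to\infty$, uniformly in $\re s>0$ and in $0<M/M_N<1$,
\be
\frac{F_0F_c}{F_1}=1+\frac{(1+i)\,\eta_j}{\sqrt s}+O(|s|^{-1})\,,\qquad
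\eta_1=\frac{\sqrt\pi\,L}{2}\,,\quad
\eta_2=\frac{(L-1)\,\Gamma(1/4)^4}{48\,\pi^{3/2}}\,.
\label{Qasy}
\ee}
Any poles of $Q$ lie at bounded $s$ and cancel in (\ref{exact}). Setting $Q=4$
gives (\ref{cns}), and setting $Q=0$ gives the two electromagnetic towers of
\cite{cns}. The modulus of the left side of (\ref{exact}) is at least
$e^{|\im\theta_0|+2|\im\theta_e|}-1$, and for large $|s|$ that of the right side
is at most $Ce^{|\im\theta_0|}$. Hence every QNM of large modulus lies in a strip
\be
|\re\omega|\le C\kappa_e\,.
\label{strip}
\ee

Let us now solve (\ref{exact}). Put $G=(-1)^j(Q-1)$, which tends to $3$ for
$j=2$ and to $1$ for $j=1$. In the latter case we write $G=e^{\mu-2i\beta}$ and
$G^*=e^{\mu+2i\beta}$. The functions $\mu$ and $\beta$ are real for real $s$,
and by (\ref{Qasy})
\be
\mu=\frac{\pi^{3/2}L^3}{2s^{3/2}}+O(|s|^{-2})\,,\qquad
2\beta=\frac{\pi L^2}{s}+\mu+O(|s|^{-2})\,.
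\label{mubeta}
\ee
We cut the half plane $\re\omega>0$ into cells by writing
$\omega/T=(2n+j-1)\pi i+v$, with $v$ in the half strip
$S=\{\re v>0,\ |\im v|<\pi\}$. Equation (\ref{exact}) becomes
\be
h_n(v)\equiv e^{\gamma v}\,\frac{e^v-G^*}{G-e^{-v}}=\zeta_n\,,\qquad
\zeta_n=e^{-(2n+j-1)\pi i\gamma}\,.
\label{cell}
\ee

For $n\kappa_e\ge C$, with $C$ independent of the mass, $h_n$ has the following
properties. First, it has no pole in $\bar S$ and exactly one zero in $S$. This
follows from Rouch\'e's theorem and from $|G|,|G^*|>1$ at bounded $v$, which for
$j=1$ is a consequence of (\ref{mubeta}). Second, $|h_n|=1$ on the side
$\re v=0$, because $G^*=\bar G$ there. Third, $|h_n|\to\infty$ as
$\re v\to\infty$, and $|h_n|>1$ on the sides $v=t\pm i\pi$, $t>0$. Indeed, on
these sides
\[
\ln|h_n|=\gamma t+\ln|e^t+G^*|-\ln|G+e^{-t}|\,.
\]
This vanishes at $t=0$ and has derivative at least $1/4-o(1)$, since $dG/dv$ and
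$dG^*/dv$ are small by Cauchy's estimate.

It follows that $h_n$ is a proper map of degree one from
$\Omega_n=\{v\in S:|h_n|<1\}$ to the unit disc, that is, a conformal map. Its
inverse extends continuously to the circle, because the cluster set at a point
$\zeta$ is connected and lies in the finite set
$h_n^{-1}(\zeta)\cap\bar\Omega_n$. We call $v_n$ the value of the inverse at
$\zeta_n$, and $\omega_n$ the corresponding QNM.

Any root of (\ref{cell}) inside $S$ lies on $\partial\Omega_n$, by the open
mapping theorem, so it equals $v_n$. It is simple, for otherwise $h_n$ would not
be injective on $\Omega_n$. Thus {\it the only possible non-imaginary QNMs of
large modulus are $\omega_n$ and $-\bar\omega_n$}. On the side $\re v=0$, the
real number $h_n'/h_n$ is the inward derivative of $\ln|h_n|$. Where it
vanishes, $\ln|h_n|$ takes both signs at nearby points of $S$. Therefore
\be
\hbox{a point with }\re v=0\hbox{ belongs to }\bar\Omega_n
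\quad\Longleftrightarrow\quad h_n'/h_n\le0\hbox{ at that point}\,.
\label{touch}
\ee

The same reasoning applies to the function $h$ obtained by replacing $G$ and
$G^*$ with a constant $g>1$. We call its inverse $\Phi_g$. With $X=e^v$, the
equation $h=\zeta$ reads $X-g=\zeta X^{-\gamma}(g-1/X)$, and Lagrange's
inversion formula gives, for $|\zeta|<1$,
\be
\Phi_g(\zeta)=\ln g+\sum_{k=1}^\infty\frac{(-1)^{k-1}}{k}
\Big(\frac{\zeta}{g^{\gamma}}\Big)^{k}
\sum_{m=0}^k\binom km\binom{k\gamma+k+m-1}{k-1}\frac{(-1)^m}{g^{2m}}\,.
\label{Phi}
\ee
At $v=it$ we have
\be
\frac{h'}{h}=\gamma+1-\frac{g^2-1}{g^2+1-2g\cos t}\ \ge\ \gamma-\frac{2}{g-1}\,.
\label{slope}
\ee
If $\gamma>2/(g-1)$, then by (\ref{touch}) every root with $|\zeta|=1$ on
$\partial\Omega$ is inside $S$ and simple. The function $\Phi_g$ is then
holomorphic across the unit circle, and the series converges geometrically on it.

Consider now gravitational perturbations of {\it small} black holes, by which we
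mean $\gamma\ge\gamma_1$ for some fixed $\gamma_1>1$. Here $\kappa_e>1/3$. At
bounded $v$, Eq.~(\ref{Qasy}) gives $G=3e^{(1+i)\chi_n}+O(1/n)$ and
$G^*=3e^{(1-i)\chi_n}+O(1/n)$, where
\be
\chi_n=\frac{(L-1)\,\Gamma(1/4)^4}{36\,\pi^{3/2}\sqrt{n\kappa_e}}\,.
\ee
In terms of $v'=v+i\chi_n$, $g=3e^{\chi_n}$ and
$\zeta=\zeta_ne^{i(\gamma+2)\chi_n}$, Eq.~(\ref{cell}) is
\[
e^{v'}-g-\zeta e^{-\gamma v'}(g-e^{-v'})=O(1/n)\,.
\]
Let $3\le g\le4$, $|\zeta|=1$ and $\gamma_1\le\gamma\le\infty$, with
$e^{-\gamma v'}=0$ at $\gamma=\infty$. The left sides then form a compact family
of holomorphic functions on $S$, each with exactly one zero, which is simple. By
Rouch\'e's theorem the right side moves this zero by $O(1/n)$, uniformly in the
family. We conclude that {\it for $M<M_N/\sqrt2$ the non-imaginary
gravitational QNMs of large modulus are simple and form one pair
$\omega_n,-\bar\omega_n$ for each large $n$, with
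\be
\frac{\omega_n}{T}=(2n+1)\pi i-i\chi_n
+\Phi_{3e^{\chi_n}}\Big(e^{-(2n+1)\pi i\gamma+i(\gamma+2)\chi_n}\Big)
+O\Big(\frac1n\Big)\,,
\label{small}
\ee
uniformly in $\gamma\ge\gamma_1$.} The same argument allows us to drop $\chi_n$
at the cost of an error $O(n^{-1/2})$. The first terms are then
\be
\frac{\omega_n}{\kappa_e}\simeq\Big(n+\frac12\Big)i+\frac{\ln3}{2\pi}
+\frac{4}{9\pi}\,3^{-\gamma}\,e^{-(2n+1)\pi i\gamma}+\dots
\label{first}
\ee

The remaining modes have real $s$. For these, (\ref{exact}) reads
\be
\frac{\pi s}{\kappa_0}+\arg\big(\bar G+e^{2\pi is/\kappa_e}\big)
=\Big(m+\frac12\Big)\pi\,,\qquad G=3+O(s^{-1/2})\,,
\label{imag}
\ee
with $m$ an integer. For any mass there is a root for each large $m$, by
continuity. The derivative of the left side is at least
$(\gamma-1-o(1))\,\pi/\kappa_e$, so for small black holes this root is unique and
simple. Their asymptotic spectrum thus consists of (\ref{small}), its mirror
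image, and one imaginary tower with mean spacing $\kappa_0$.

Next we fix an arbitrary mass, still with $j=2$. Then $h_n$ converges, together
with its derivative, to the function $h$ with $g=3$. Suppose that
$\zeta_n\to\zeta$ and $v_n\to v$ along a subsequence, so that $h(v)=\zeta$. If
$v\in S$, then $v=\Phi_3(\zeta)$. Otherwise $\re v=0$, and $h'/h\le0$ at $v$,
because a positive value would keep all $\Omega_n$ with large $n$ away from $v$.
By (\ref{touch}) we again have $v=\Phi_3(\zeta)$. The $v_n$ are bounded by
(\ref{strip}). Hence {\it for every mass}
\be
\frac{\omega_n}{T}=(2n+1)\pi i+\Phi_3\big(e^{-(2n+1)\pi i\gamma}\big)+o(1)\,.
\label{all}
\ee
When $\gamma$ is irrational, the $\zeta_n$ are equidistributed on the circle.
The mean of $\Phi_3$ over the circle is $\Phi_3(0)=\ln3$. Therefore {\it for
irrational $\gamma$}
\be
\lim_{N\to\infty}\frac1N\sum_{n\le N}
\Big[\omega_n-i\Big(n+\frac12\Big)\kappa_e\Big]=T\ln3\,.
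\label{hod}
\ee
Hod's value survives as an exact average, however large the black hole is.

For $\gamma<1$ and $g=3$, the expression $h'/h$ in (\ref{slope}) is negative
precisely for $|t|<t_*$, where
$\tan(t_*/2)=\tau\equiv\sqrt{(1-\gamma)/(2+4\gamma)}$. This segment is mapped by
$h$ onto an arc of length $-\int_{-t_*}^{t_*}(h'/h)\,dt$. By (\ref{touch}),
$\omega_n$ is imaginary exactly when $\zeta_n$ lies in the corresponding set for
$h_n$. For large $n$ that set contains any given compact part of the open arc,
and is contained in any given neighbourhood of the closed arc. Equidistribution
then shows that {\it for $M>M_N/\sqrt2$ and irrational $\gamma$, the overtones
with $\re\omega_n=0$ have the positive density}
\be
\frac2\pi\big[\arctan2\tau-(\gamma+1)\arctan\tau\big]\,.
\label{fraction}
\ee
The bound $M<M_N/\sqrt2$ for (\ref{small}) therefore cannot be raised. In the
Nariai limit the density tends to $(2/\pi)\arcsin(1/3)$.

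We turn to electromagnetic perturbations, at fixed mass. With
$\alpha_e=\theta_e-\beta$ and $\alpha_c=\theta_c+\beta$, Eq.~(\ref{exact}) is
$\cos(\alpha_c+\alpha_e)=e^\mu\cos(\alpha_c-\alpha_e)$, or
\be
\sin\alpha_e\sin\alpha_c+\tanh(\mu/2)\cos\alpha_e\cos\alpha_c=0\,.
\label{em}
\ee
Far out in the strip (\ref{strip}) the zeros of the two sines are real and
simple. By (\ref{mubeta}) they are
\[
s^e_n=n\kappa_e+\frac{L^2}{2n}+\frac{\kappa_e\mu}{2\pi}+O(n^{-2})\,,\qquad
s^c_m=m\kappa_c-\frac{L^2}{2m}-\frac{\kappa_c\mu}{2\pi}+O(m^{-2})\,.
\]
Each sine is bounded below by a constant times the distance to its nearest zero,
while the second term of (\ref{em}) is $O(|s|^{-3/2})$. Around each of these
zeros $s_0$ we draw a disc of radius $Cs_0^{-3/4}$, with $C$ large. There are no
roots outside the discs. By Rouch\'e's theorem an isolated disc contains one
root, which is real by symmetry, and two overlapping discs contain two.

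Let $\|\cdot\|$ be the distance to the nearest integer. For overlapping discs
$|s^e_n-s^c_m|=\kappa_c\|n\gamma\|+O(1/n)$, and (\ref{em}) is equivalent to
\be
(s-s^e_n)(s-s^c_m)+D(s)=0\,,
\label{quad}
\ee
where $D=\tanh(\mu/2)\,(s-s^e_n)\cot\alpha_e\,(s-s^c_m)\cot\alpha_c$. Let
$\hat s=(s^e_n+s^c_m)/2$. In a neighbourhood of $\hat s$ of fixed size, $D$ is
holomorphic, real for real $s$, and $O(n^{-3/2})$, and hence so is $D'$. On the
two discs,
\be
D=\frac{\kappa_c^2A^2}{4n^{3/2}}+O(n^{-2})\,,\qquad
A\equiv\frac{L^{3/2}}{(\pi\kappa_e)^{1/4}\,\kappa_c^{1/2}}\,.
\label{A}
\ee
Both roots therefore obey
\[
(s-\hat s)^2=R_n+O(n^{-7/4})\,,\qquad
R_n=\frac{\kappa_c^2}{4}\big(\|n\gamma\|^2-A^2n^{-3/2}\big)\,.
\]
If $R_n<-Cn^{-7/4}$, neither root can be real. If $R_n>Cn^{-7/4}$, the left side
of (\ref{quad}) is negative at $\hat s$ and positive at $s^e_n$ and $s^c_m$, so
both roots are real. For a non-real root, the imaginary part of (\ref{quad})
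gives $\re s-\hat s=O(n^{-3/2})$.

We conclude that {\it all but finitely many electromagnetic QNMs form two towers,
$s=n\kappa_e+O(n^{-3/4})$ and $s=m\kappa_c+O(m^{-3/4})$. The $n$th mode of the
first tower has
\be
\re\omega=0\ \ \hbox{if}\ \ \|n\gamma\|>\frac{A}{n^{3/4}}+\frac Cn\,,\qquad
\re\omega\ne0\ \ \hbox{if}\ \ \|n\gamma\|<\frac{A}{n^{3/4}}-\frac Cn\,.
\label{crit}
\ee
The non-imaginary modes come in pairs $\omega,-\bar\omega$, one from each tower,
with}
\be
(\re\omega)^2=\frac{\kappa_c^2}{4}\Big(\frac{A^2}{n^{3/2}}-\|n\gamma\|^2\Big)
+O(n^{-7/4})\,.
\label{emre}
\ee
By Dirichlet's theorem, $\|n\gamma\|<1/n$ for infinitely many $n$. So for every
mass infinitely many modes oscillate, and
$\limsup n^{3/4}|\re\omega|=\kappa_cA/2$. When $\|n\gamma\|$ is bounded away
from zero, we may solve (\ref{em}) for $\tan\alpha_e$ and obtain
\be
\frac{\omega}{i}=n\kappa_e+\frac{L^2}{2n}
+\frac{\sqrt\pi\,L^3}{4\sqrt{\kappa_e}}\,\frac{1-\cot\pi n\gamma}{n^{3/2}}
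+O(n^{-2})\,.
\label{emim}
\ee

Let $\mathcal N(N)$ be the number of oscillating pairs with $n\le N$. If
$\gamma$ is rational with denominator $d$, then (\ref{crit}) gives
$\mathcal N\sim N/d$. For any $\gamma$ and any $A'<A$, some arc of length
$A'N^{-3/4}$ in $\mathbb R/\mathbb Z$ contains $n\gamma$ for at least
$A'N^{1/4}$ indices $n\le N$. Subtracting the smallest of these indices from the
others gives integers that satisfy the second inequality in (\ref{crit}), with a
bounded number of exceptions. Thus $\mathcal N\ge(A-o(1))N^{1/4}$ for every mass.

Suppose finally that $k^{4/3}\|k\gamma\|\to\infty$ as $k\to\infty$. This holds
for almost every $\gamma$ by the Borel-Cantelli lemma, and hence for almost
every mass by (\ref{gamma}). Fix a small $\delta>0$. Dirichlet's theorem gives
coprime $b,d$ with $d\le\delta N$ and $|d\gamma-b|\le1/(\delta N)$, and our
hypothesis forces $N/d=o(N^{1/4})$. For $d$ consecutive values of $n$, the
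points $n\gamma$ lie within $1/d$ of $d$ equally spaced points. An arc of length
$l$ therefore contains $ld+O(1)$ of them. We split $(N,2N]$ into such blocks. In
each block the thresholds (\ref{crit}) vary by a factor $1+O(\delta)$. The number
of oscillating pairs in $(N,2N]$ is thus
$[1+O(\delta)]\sum_{N<n\le2N}2An^{-3/4}+o(N^{1/4})$. Letting $\delta\to0$ and
summing over dyadic intervals, we find that {\it whenever
$k^{4/3}\|k\gamma\|\to\infty$, and so for almost every mass,}
\be
\mathcal N(N)\sim8A\,N^{1/4}\,.
\label{count}
\ee

The limit $\Lambda\to0$, in which $\gamma\to\infty$ and $\kappa_e\to1/2$,
provides two checks. At fixed $n$ the root $v_n$ approaches the zero
$v=\ln G^*$ of $h_n$. For $j=2$, Eq.~(\ref{small}) becomes
$\omega_n/T=(2n+1)\pi i+\ln3+(1-i)\chi_n+O(1/n)$, which is the result of
\cite{mn} with the correction of \cite{mvdb,ms}. For $j=1$, $v=\mu+2i\beta$ gives
\[
\omega_n=\frac{in}{2}+\frac{iL^2}{2n}+\frac{(1+i)\sqrt\pi\,L^3}{(2n)^{3/2}}
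+O(n^{-2})\,,
\]
which is the expansion of \cite{co} in our sign convention.

In the electromagnetic case the limits $\Lambda\to0$ and $n\to\infty$ give
different pictures, since all these Schwarzschild overtones oscillate. On the
side $\re v=0$ we have $h_n'/h_n\ge\gamma-(2+o(1))/\mu$. By (\ref{touch}), every
$\omega_n$ of a small black hole still oscillates in the range
$C_\delta\le n\kappa_e\le(1-\delta)\,\pi L^2(\gamma/4)^{2/3}$, for any fixed
$\delta>0$. The sparse pattern (\ref{crit}) can only set in beyond this range.

We can now return to the data of Konoplya and Zhidenko \cite{kz}. For
gravitational perturbations they inferred that $\im\omega_n-(n+\frac12)\kappa_e$
is an unknown oscillating function of $n$ with zero mean. Equation (\ref{all})
identifies it as $T\,\im\Phi_3(\zeta_n)$, and (\ref{hod}) proves that its mean
vanishes for irrational $\gamma$.

For electromagnetic perturbations with $\ell=1$ they list the modes $n=10^4$ and
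$n=2\times10^4$. In units of $10^{-5}/M$, their values of $|\omega|-n\kappa_e$
are $10.0$ and $4.9$ at $\Lambda M^2=0.02$, and $9.4$ and $5.0$ at
$\Lambda M^2=0.05$. Substitution in (\ref{emim}) gives $10.0$, $5.1$, $9.5$ and
$5.0$. They found no oscillating mode beyond $n\sim5000$, and no mode of the
second tower. Our results show that there are infinitely many of both. The
oscillating ones are easy to miss when only selected overtones are computed. At
$\Lambda M^2=0.02$ we have $A\approx7.2$, and near $n=5000$ the window
(\ref{crit}) covers only about $2\%$ of the possible values of $n\gamma$
modulo~$1$.

In summary, the electromagnetic and axial gravitational QNMs of every SdS black
hole obey the exact condition (\ref{exact}), with coefficients controlled
uniformly from the Schwarzschild limit to the Nariai limit. Below
$9\Lambda M^2=1/2$ the highly damped gravitational spectrum is given completely
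by (\ref{small}) and (\ref{imag}). For irrational $\kappa_e/\kappa_c$, the
fraction (\ref{fraction}) of the overtones stops oscillating above that value,
and the mean real part is $T\ln3$ on both sides of it. The electromagnetic
overtones oscillate only at the near coincidences (\ref{crit}), which for almost
every mass are counted by (\ref{count}). All these statements concern a fixed
multipole in four dimensions, and the estimates are not claimed to be uniform
in $\ell$.

\end{document}
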